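\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{lemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OK}{\mathcal{O}_{\mathcal{K}}}
\newcommand{\OL}{\mathcal{O}_{\mathcal{L}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\PP}{\mathfrak{PP}}


\begin{document}

\title[On the vanishing of Milnor symbols]{On the vanishing of Milnor symbols over pseudo-perfect extensions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK$ be a complete discretely valued field of mixed characteristic $(0,p)$. A theorem of Srimathy says that the mod-$p$ Milnor $K$-groups of $\cK$ in degrees $i\geq 2$ are killed by adjoining $p$-th roots of a uniformizer and of a lifted $p$-basis of the residue field. When $p=i=2$, one assumes that the Brauer group of the residue field has no $2$-torsion. We give a short proof of the whole theorem from the Steinberg relation and Hensel's lemma, together with Ch\^atelet's theorem on conics when $p=i=2$. It uses no filtration on $K$-groups, no differential forms and no norm residue isomorphism. It also gives a quick verification that the extra assumption cannot be dropped.
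\end{abstract}
\maketitle

\section{Introduction}
A class $\alpha$ in the Brauer group of a field $F$ has a period $per(\alpha)$, its order, and an index $ind(\alpha)$, the degree of the division algebra representing it. The period-index problem asks which power of the former is a multiple of the latter. At a prime $p$ the answer is recorded by the \emph{Brauer $p$-dimension} $Br_pdim(F)$. This is the smallest $d$ for which $ind(\alpha)\mid per(\alpha)^d$ holds for all $p$-primary classes over all finite extensions of $F$.

Let $\cK$ be a complete discretely valued field of characteristic zero whose residue field $\kappa$ has characteristic $p$, with $[\kappa:\kappa^p]=p^n$. Parimala and Suresh (\cite{PS14}) obtained the bound $Br_pdim(\cK)\leq 2n$ for $n\geq1$. Bhaskhar and Haase (\cite{BH20}) conjectured that
\begin{align*}
n\leq Br_pdim(\cK)\leq n+1,
\end{align*}
and Chipchakov (\cite{Chi22}) established the first inequality. Srimathy (\cite{Sri25}) established the second for odd $p$. The tool introduced there is the class of \emph{pseudo-perfect extensions}, which are generated by $p$-th roots of a uniformizer and of lifts of a $p$-basis of $\kappa$. The purpose of this note is to give a simpler proof of the main result about them (Theorem \ref{thm:main}):

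\begin{thm*}[Srimathy]
Let $\cL/\cK$ be pseudo-perfect and let $i\geq2$. If $p=i=2$, assume that $Br(\kappa)[2]=0$. Then every element of $K_i(\cK)/p$ becomes zero in $K_i(\cL)/p$.
\end{thm*}

The proof in \cite[\S6]{Sri25} expands each unit in terms of the $p$-basis and the uniformizer, so that it becomes a sum of $p$-th powers in $\cL$. The symbol is then moved down the unit filtration of $K_i(\cL)$ by a lemma of Kato (\cite[Lemma 2]{Kat79}). The case $p=i=2$ uses considerably more. It relies on Kato's cohomological description of the last graded piece of the filtration (\cite{Kat82}, \cite{BK86}), on the norm residue isomorphism, and on the surjectivity of restriction of Brauer groups along purely inseparable extensions. Recently Dutta (\cite{Dut26}) showed, for $\cK$ containing the $p$-th roots of unity, that fewer radicals suffice in higher degrees. That refinement uses the same tools and further results on logarithmic differentials, and we do not reprove it.

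Our proof rests on the following criterion (Lemma \ref{lem:key}), in which no valuation appears.

\begin{lemma*}
Let $a_1,\dots,a_i$ be non-zero elements of a field $F$. If $1-(1-a_1)\cdots(1-a_i)$ is a $p$-th power in $F$, then $\{a_1,\dots,a_i\}=0$ in $K_i(F)/p$.
\end{lemma*}

Because Frobenius is additive modulo $p$, every element of $\cK^\times$ is, up to a $p$-th power in $\cL^\times$, congruent to $1$ modulo $p$. For such entries the element in the Key Lemma is congruent to $1$ modulo $p^i$, so it is a $p$-th power provided $(p,i)\neq(2,2)$. When $p=i=2$, one linear substitution shows that the conic attached to the symbol has smooth reduction, and Hensel's lemma gives it a point.

The plan of first making the entries congruent to $1$ modulo $p$ is Srimathy's. We carry it out without expansions, using Frobenius modulo $p$ in a way familiar from the theory of perfectoid fields. The Key Lemma is an exact form of the classical Steinberg computation behind Kato's lemma, and we claim no novelty for that computation. Related formulas appear in \cite{DS75}, \cite[\S4]{BK86}, \cite{Bor02} and \cite[\S2]{ILM26}. Reduction of quadratic forms over dyadic fields is also a known technique (see \cite{GP11}). What we add is the observation that these elementary devices prove the whole theorem. The largest saving is at $p=i=2$, where the conic replaces all three results mentioned above.

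We recall pseudo-perfect extensions in \S\ref{sec:pseudo} and state the results in \S\ref{sec:results}. The textbook facts that we need are listed in \S\ref{sec:prelim}, and \S\ref{sec:proof} contains the proof. The last two sections are complements: \S\ref{sec:two} uses the conic to check Srimathy's counterexample at $p=2$, and \S\ref{sec:applications} recalls how the period-index bound follows.

\section{Notations}
The $i$-th Milnor $K$-group of a field $F$ is written $K_i(F)$, with additive notation and symbols $\{a_1,\dots,a_i\}$. Throughout, $\cK$ is a complete discretely valued field of characteristic zero, with valuation ring $\OK$ and residue field $\kappa$ of characteristic $p$. As in \cite{Sri25}, we take $[\kappa:\kappa^p]=p^n$ to be finite (but see Remark \ref{rmk:general}). A finite extension $\cL$ of $\cK$ is again complete. We write $\OL$ for its valuation ring and $\fl$ for its residue field. A bar denotes reduction to the residue field.

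\section{Pseudo-perfect extensions}\label{sec:pseudo}
\begin{defn}[{\cite[\S3]{Sri25}}]\label{def:pp}
Let $\pi$ be a uniformizer of $\cK$, and let $u_1,\dots,u_n\in\OK$ reduce to a $p$-basis of $\kappa$. For any choice of $p$-th roots, the field
\begin{align*}
\cL=\cK(\pi^{1/p},u_1^{1/p},\dots,u_n^{1/p})
\end{align*}
is a \emph{pseudo-perfect extension} of $\cK$. We write $\PP(\cK)$ for the collection of these fields.
\end{defn}

\begin{remark}\label{rmk:residue}
The ramification index $e$ of $\cL/\cK$ is at least $p$. The field $\fl$ contains $\kappa(\bar u_1^{1/p},\dots,\bar u_n^{1/p})=\kappa^{1/p}$, which has degree $p^n$ over $\kappa$. Since $e[\fl:\kappa]\leq[\cL:\cK]\leq p^{n+1}$, we get $[\cL:\cK]=p^{n+1}$ and $\fl=\kappa^{1/p}$. In particular, $x\mapsto x^p$ is an isomorphism of fields $\fl\simeq\kappa$.
\end{remark}

\section{Main Results}\label{sec:results}
Both statements below are due to Srimathy (\cite[Theorem 4.1, Corollaries 4.4 and 4.5]{Sri25}). The group $Br(\kappa)[2]$ is written $H^2_{\text{\'et}}(\kappa,\mathbb{Z}/2(1))$ there.

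\begin{thm}\label{thm:main}
Let $\cL\in\PP(\cK)$ and $i\geq 2$. If $p=i=2$, assume that $Br(\kappa)[2]=0$. Then
\begin{align*}
Res^i_{\cL/\cK}:K_i(\cK)/p\rightarrow K_i(\cL)/p
\end{align*}
is the zero map.
\end{thm}
\begin{proof}
This is proved in \S\ref{sec:proof}.
\end{proof}

\begin{cor}\label{cor:main}
Under the same hypotheses, $\cL$ splits every class in $H^i(\cK,\mu_p^{\otimes i-1})$. If $p$ is odd, then $Br_pdim(\cK)\leq n+1$.
\end{cor}
\begin{proof}
This is proved in \S\ref{sec:applications}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
\subsection{Symbols}
Symbols are multiplicative in each entry and satisfy the Steinberg relation $\{x,1-x\}=0$. It follows formally that $\{x,-x\}=0$, that $\{x,y\}=-\{y,x\}$ and that $\{x,x\}=\{-1,x\}$ (\cite[\S1]{Mil70}). If $x$, $y$ and $z=x+y$ are non-zero, expanding $\{x/z,y/z\}=0$ gives $\{x,y\}=\{x,z\}+\{z,y\}-\{z,z\}$. Hence, for all $x,y\in F^\times$,
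\begin{align}\label{eqn:sum}
\{x,y\}=\begin{cases}\{-x/y,\;x+y\}&\text{if }x+y\neq0,\\ 0&\text{if }x+y=0.\end{cases}
\end{align}

\subsection{Hensel's lemma}
We use it in the following form. If $f\in\OL[T]$, not necessarily monic, then every simple root of $\bar f$ in $\fl$ lifts to a root of $f$ in $\OL$.

\subsection{Conics}\label{sec:conics}
Over a field $k$ of any characteristic with $Br(k)[2]=0$, every smooth plane conic has a rational point. Indeed, by Ch\^atelet's theory such a conic is the Severi--Brauer variety of a central simple algebra of degree two, and it is isomorphic to $\mathbb{P}^1_k$ when that algebra is split (\cite[\S\S5.1--5.2]{GS06}).

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Fix $\cL\in\PP(\cK)$, with $\pi,u_1,\dots,u_n$ as in Definition \ref{def:pp}. The first lemma is standard.

\begin{lemma}\label{lem:hensel}
If $i\geq2$ and $(p,i)\neq(2,2)$, then every element of $1+p^i\OL$ is a $p$-th power in $\cL$.
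\end{lemma}
\begin{proof}
It is enough to take $i=2$ for odd $p$, and $i=3$ for $p=2$. In these two cases, respectively,
\begin{align*}
(1+pT)^p=1+p^2\big(T+pg(T)\big),\qquad (1+4T)^2=1+8\big(T+2g(T)\big)
\end{align*}
for some $g\in\mathbb{Z}[T]$. By Hensel's lemma, $T+pg(T)$ takes every value in $\OL$.
\end{proof}

\begin{lemma}\label{lem:frob}
We have $\cK^\times\subseteq(\cL^\times)^p\,(1+p\OL)$.
\end{lemma}
\begin{proof}
Let $A$ be the set of elements of $\OK$ whose image in $\OL/p\OL$ is a $p$-th power. It is a subring, because Frobenius is a ring endomorphism of $\OL/p\OL$. It contains the $u_j$ and all $p$-th powers in $\OK$, so it maps onto $\kappa^p[\bar u_1,\dots,\bar u_n]=\kappa$. Since it also contains $\pi$ and $p\OK$,
\begin{align*}
\OK=A+\pi\OK=A+\pi^2\OK=\cdots=A+p\OK=A.
\end{align*}
Thus every unit of $\OK$ lies in $c^p+p\OL=c^p(1+p\OL)$ for some $c\in\OL^\times$. Finally, $\pi\in(\cL^\times)^p$.
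\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $F$ be a field, $i\geq1$ and $a_1,\dots,a_i\in F^\times$. If $1-(1-a_1)\cdots(1-a_i)$ is a $p$-th power in $F$, then $\{a_1,\dots,a_i\}=0$ in $K_i(F)/p$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=1$ being a tautology. Let $i\geq2$. We may assume that $a_1\neq1$, and then $\{a_1,a_2\}=\{a_1,(1-a_1)a_2\}$. The two entries on the right add up to
\begin{align*}
d=1-(1-a_1)(1-a_2).
\end{align*}
By (\ref{eqn:sum}), either $\{a_1,a_2\}=0$, or $d\neq0$ and $\{a_1,\dots,a_i\}=\{w\}\cdot\{d,a_3,\dots,a_i\}$ for some $w\in F^\times$. Since $1-d=(1-a_1)(1-a_2)$, the last symbol vanishes modulo $p$ by induction.
\end{proof}

The next lemma is needed only for $p=i=2$.

\begin{lemma}\label{lem:conic}
Suppose that $p=2$ and $Br(\kappa)[2]=0$. Then $\{a,b\}=0$ in $K_2(\cL)/2$ for all $a,b\in1+2\OL$.
\end{lemma}
\begin{proof}
Write $a=1-2s$ and $b=1-2t$. Lemma \ref{lem:frob}, applied to $2\in\cK^\times$, gives $\lambda\in\cL$ with $\lambda^2=2\varepsilon$ and $\varepsilon\in1+2\OL$. Then
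\begin{align}\label{eqn:conic}
(X+Y+\lambda W)^2-aX^2-bY^2=2\,q(X,Y,W),
\end{align}
where $q=sX^2+XY+tY^2+\lambda(X+Y)W+\varepsilon W^2$. This form has coefficients in $\OL$, and its reduction is
\begin{align}\label{eqn:qbar}
\bar q=\bar sX^2+XY+\bar tY^2+W^2.
\end{align}
The derivatives $\partial\bar q/\partial X=Y$ and $\partial\bar q/\partial Y=X$ cannot both vanish at a non-trivial zero of $\bar q$ over any extension of $\fl$. So the conic $\bar q=0$ is smooth. Since $\fl\simeq\kappa$ (Remark \ref{rmk:residue}), it has an $\fl$-point by \S\ref{sec:conics}. Hensel's lemma, applied in the variable $X$ or $Y$, lifts this point to a zero of $q$ with $(X,Y)\neq(0,0)$.

For this zero, $aX^2+bY^2$ is a square in $\cL$ by (\ref{eqn:conic}). If $XY=0$, then $a$ or $b$ is a square. Otherwise $\{a,b\}=\{aX^2,bY^2\}=0$ in $K_2(\cL)/2$ by (\ref{eqn:sum}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
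By Lemma \ref{lem:frob}, the image in $K_i(\cL)/p$ of any symbol over $\cK$ has the form $\{a_1,\dots,a_i\}$ with all $a_j\in1+p\OL$. Then
\begin{align*}
1-(1-a_1)\cdots(1-a_i)\in1+p^i\OL.
\end{align*}
If $(p,i)\neq(2,2)$, the symbol vanishes by Lemmas \ref{lem:hensel} and \ref{lem:key}. If $p=i=2$, it vanishes by Lemma \ref{lem:conic}.
\end{proof}

\begin{remark}\label{rmk:general}
The proof applies unchanged to Henselian discretely valued fields, a case also noted in \cite[\S4]{Sri25}. It allows an infinite $p$-basis as well. In that case $\cL$ is still Henselian, being algebraic over $\cK$, and $\fl=\kappa^{1/p}$ follows by applying the count in Remark \ref{rmk:residue} to finite subsets of the basis.
\end{remark}

\section{A counterexample in residual characteristic two}\label{sec:two}
The example of \cite[Theorem 7.2]{Sri25} shows that Theorem \ref{thm:main} fails if the assumption on $Br(\kappa)[2]$ is removed. Equation (\ref{eqn:conic}) reduces its verification to the parity of a degree. The original example has $\pi=2$, but any uniformizer will do.

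\begin{thm}
Let $\kappa=\mathbb{F}_2(\bar u_1,\bar u_2)$ be a rational function field in two variables, and let $\cL=\cK(\sqrt{\pi},\sqrt{u_1},\sqrt{u_2})$. Then $\{1+u_1,1+u_2\}\neq0$ in $K_2(\cL)/2$.
\end{thm}
\begin{proof}
Up to squares in $\cL$, the entries are $a=1-2s$ and $b=1-2t$, where
\begin{align*}
s=\sqrt{u_1}\,(1+\sqrt{u_1})^{-2},\qquad t=\sqrt{u_2}\,(1+\sqrt{u_2})^{-2}.
\end{align*}
Let $x$ and $y$ be the residues of $(1+\sqrt{u_1})^{-1}$ and $(1+\sqrt{u_2})^{-1}$. Then $\fl=\mathbb{F}_2(x,y)$, $\bar s=x+x^2$ and $\bar t=y+y^2$.

Suppose that $\{a,b\}=0$. Then the quaternion algebra $(a,b)$ is split, so $Z^2-aX^2-bY^2$ is isotropic over $\cL$ (\cite[Chapter 1]{GS06}). By (\ref{eqn:conic}), so is $q$. Scaling a zero to be primitive and reducing it, we get a non-trivial zero of (\ref{eqn:qbar}). Putting $V=W+xX+yY$ and clearing denominators, we obtain
\begin{align*}
xX^2+XY+yY^2=V^2,\qquad X,Y,V\in\mathbb{F}_2[x,y],\quad (X,Y)\neq(0,0).
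\end{align*}
Let $m$ be the larger of the total degrees of $X$ and $Y$, and let $X_m,Y_m$ be their homogeneous parts of degree $m$. Since $x/y$ is not a square, $xX_m^2+yY_m^2\neq0$. So the left side has odd degree $2m+1$ and cannot be a square, a contradiction.
\end{proof}

\section{Application to the period-index problem}\label{sec:applications}
The passage to cohomology follows \cite[\S8.1]{Sri25}. It is the only place where we use the theorem of Bloch and Kato that the Galois symbol $K_i(\cE)/p\rightarrow H^i(\cE,\mu_p^{\otimes i})$ is bijective for a Henselian discretely valued field $\cE$ of mixed characteristic $(0,p)$ (\cite[\S5]{BK86}).

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\cE=\cK(\mu_p)$. Its degree over $\cK$ is prime to $p$, and $\cE=\cK$ if $p=2$. The residue extension is separable, so the $\bar u_j$ remain a $p$-basis. The ramification index is prime to $p$, so $\cE$ has a uniformizer of the form $\pi^rc^p$ with $r\in\mathbb{Z}$ and $c\in\cE^\times$. Hence $\cL(\mu_p)$ contains a member of $\PP(\cE)$. By Theorem \ref{thm:main}, it therefore splits all of $H^i(\cE,\mu_p^{\otimes i-1})\simeq K_i(\cE)/p$. As $[\cL(\mu_p):\cL]$ is prime to $p$, a class defined over $\cK$ is already split by $\cL$.

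Now let $p$ be odd, and let $\alpha$ be a Brauer class of period $p^r$, $r\geq1$, over a finite extension $\cK'$ of $\cK$. The residue field of $\cK'$ again has a $p$-basis of $n$ elements. So $p^{r-1}\alpha\in H^2(\cK',\mu_p)$ is split by an extension of degree $p^{n+1}$, over which the period of $\alpha$ divides $p^{r-1}$. Induction on $r$ gives $ind(\alpha)\mid p^{r(n+1)}$.
\end{proof}

\end{document}
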